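\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\vp{\varphi}
\def\na{\nabla}
\def\pa{\partial}
\def\De{\Delta}
\def\Om{\Omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Elliptic systems with measurable leading coefficients]{Regularity of higher order elliptic systems with antisymmetric potentials and measurable leading coefficients}
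\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xiang proved that weak solutions of the $2k$-th order system of de Longueville and Gastel are H\"older continuous in the critical dimension $n=2k$. We show that this remains true if $\De^k$ is replaced by an arbitrary real scalar elliptic operator $L$ in divergence form with bounded measurable coefficients. No coefficient needs to be differentiable, the Lorentz exponents in our assumptions are sharp, and the result extends to the boundary of Lipschitz domains. In every dimension $n\ge 2k$, under a Morrey type smallness condition on the lower order terms, we show that the system has interior H\"older estimates as soon as the equation $Lh=0$ has them, with an arbitrarily small loss in the exponent. For $k=1$ this extends the theorem of Rivi\`ere and Struwe to all operators covered by the De Giorgi--Nash theorem. The proof uses no gauge transform.
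\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Critical points of scale invariant geometric energies solve elliptic systems whose nonlinear terms are no better than integrable, so their regularity has to come from some algebraic structure. Extending H\'elein's theorem on harmonic maps \cite{Helein}, Rivi\`ere \cite{Riviere} identified this structure in the plane. He proved that $W^{1,2}$ solutions of
\begin{equation}\label{eq:Riviere}
-\De u=\Om\cdot\na u
\end{equation}
are continuous whenever $\Om\in L^2$ takes values in the antisymmetric matrices. Rivi\`ere and Struwe \cite{RS} treated \eqref{eq:Riviere} in higher dimensions under a smallness condition in Morrey spaces. Fourth order analogues are due to Lamm and Rivi\`ere \cite{LR} and to Struwe \cite{Struwe}. For general $k\ge2$, de Longueville and Gastel \cite{dLG} introduced the system
\begin{equation}\label{eq:dLG}
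\De^{k}u=\sum_{i=0}^{k-1}\De^{i}\langle V_{i},du\rangle+\sum_{i=0}^{k-2}\De^{i}\delta(w_{i}du)\qquad\text{in }B_1\subset\R^{2k},
\end{equation}
where
\begin{equation}\label{eq:dLGass}
\begin{gathered}
w_i\in W^{2i+2-k,2},\qquad V_i\in W^{2i+1-k,2}\quad(i\ge1),\\
V_0=d\eta+F,\qquad \eta\in W^{2-k,2}(B_1,so(m)),\qquad F\in W^{2-k,\frac{2k}{k+1},1}.
\end{gathered}
\end{equation}
They proved that its weak solutions are continuous; see also \cite{HL}. The main theorem of Guo and Xiang \cite{GX} states that these solutions are locally H\"older continuous.

That theorem has since been refined in several ways. Guo, Xiang and Zheng \cite{GXZ} developed an $L^p$ theory for \eqref{eq:dLG}, Guo and Qi \cite{GQ} a Morrey theory, and Liu and Tian \cite{LT} obtained continuity up to the boundary of smooth domains. For higher dimensions we refer to Guo, Wang and Xiang \cite{GWX} in the fourth order case, and to Bayer \cite{Bayer} for \eqref{eq:Riviere} with potentials in Lorentz spaces. In all these works the principal part is a power of the Laplacian. On the other hand, the linear theory of De Giorgi, Nash and Meyers requires nothing of the leading coefficients beyond boundedness and ellipticity. Its higher order versions \cite{Barton,BD} concern operators whose bilinear form is bounded on the energy space, which is not the case for \eqref{eq:Riviere} or \eqref{eq:dLG}. This leads to the following question.

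\begin{problem}\label{prob}
Does the regularity theory for antisymmetric potentials hold when $\De^k$ is replaced by an elliptic operator with bounded measurable coefficients?
\end{problem}

We answer it for all $k\ge1$ and $n\ge2k$. Let $a_{\al\be}\colon\R^n\to\R$, $|\al|=|\be|=k$, be measurable and not necessarily symmetric in $\al,\be$. Put
\[
Lu=(-1)^k\sum_{|\al|=|\be|=k}\pa^\al(a_{\al\be}\pa^\be u),\qquad
\fa(u,\phi)=\sum_{|\al|=|\be|=k}\int a_{\al\be}\,\pa^\be u\cdot\pa^\al\phi .
\]
We always assume that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:ell}
|a_{\al\be}|\le\Lambda,\qquad \fa(\phi,\phi)\ge\Lambda^{-1}\|\na^k\phi\|_{L^2}^2\quad\text{for all }\phi\in C_c^\infty(\R^n),
\end{equation}
where $\na^j\phi=(\pa^\al\phi)_{|\al|=j}$. A bounded, uniformly positive definite matrix $(a_{\al\be})$ given on a domain satisfies \eqref{eq:ell} once it is extended by the identity. For $u\colon U\subset\R^n\to\R^m$ we study
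\begin{equation}\label{eq:sys}
Lu=\sum_{(\al,\be)\in\cI}(-1)^{|\al|}\pa^\al(A_{\al\be}\pa^\be u),
\end{equation}
where the $A_{\al\be}$ are $m\times m$ matrix functions and
\[
\cI=\{(\al,\be):\ |\al|\le k,\ 1\le|\be|\le k,\ |\al|+|\be|<2k\}.
\]
A \emph{weak solution} is a map $u\in W^{k,2}(U,\R^m)$ such that
\[
\fa(u,\phi)=\fb(u,\phi):=\sum_{\cI}\int A_{\al\be}\pa^\be u\cdot\pa^\al\phi\qquad\text{for all }\phi\in C_c^\infty(U,\R^m).
\]
We write
\[
p_{\al\be}=\frac{2k}{2k-|\al|-|\be|},\qquad S_\be=A_{0\be}+A_{0\be}^T .
\]
The model case is $Lu=\Om\cdot\na^ku$ with $\Om$ antisymmetric, for which all $S_\be$ vanish. In the critical dimension we need no further assumption on $L$.

\begin{theorem}\label{thm:critical}
Let $n=2k$, let $U\subset\R^n$ be bounded and open, and assume that
\begin{equation}\label{eq:Lorentz}
A_{\al\be}\in L^{p_{\al\be},2}(U)\quad\text{for }(\al,\be)\in\cI,\qquad S_\be\in L^{p_{0\be},1}(U)\quad\text{for }1\le|\be|\le k .
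\end{equation}
Let $u$ be a weak solution of \eqref{eq:sys} in $U$.
\begin{itemize}
\item[(i)] There are $p>2$ and $\ga\in(0,1)$, depending only on $k$ and $\Lambda$, such that $u\in W^{k,p}_{\rm loc}(U)\cap C^{0,\ga}_{\rm loc}(U)$.
\item[(ii)] If $U$ is a Lipschitz domain and $u-u_0\in W_0^{k,2}(U)$ for some $u_0\in W^{k,q}(U)$, $q>2$, then $u\in W^{k,p}(U)$ for some $p>2$. In particular, $u$ is H\"older continuous on $\overline U$.
\end{itemize}
\end{theorem}

In Appendix \ref{app} we check that the right hand side of \eqref{eq:dLG} has the form \eqref{eq:sys} and that \eqref{eq:dLGass} implies \eqref{eq:Lorentz}. So the theorem of \cite{GX} is contained in the case $L=(-\De)^k$ of (i).

When $k\ge2$ and $n>2k$, even solutions of $Lh=0$ can be unbounded \cite{Mazya}, so some hypothesis on $L$ is unavoidable. We say that $L$ has the \emph{De Giorgi property} in $B_1$, with exponent $\kappa\in(0,1]$ and constant $K$, if
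\begin{equation}\label{eq:DG}
R^\kappa[h]_{C^{0,\kappa}(B_{R/2}(x))}\le K\Big(\fint_{B_R(x)}|h|^2\Big)^{1/2}
\end{equation}
whenever $B_R(x)\subset B_1$ and $h\in W^{k,2}(B_R(x))$ solves $Lh=0$. Every $L$ has this property if $k=1$, by the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, and if $n=2k$, by \eqref{eq:Barton} below. It holds with $\kappa=1$ for all $k$ and $n$ if the coefficients are constant.

We measure the lower order terms by the scale invariant quantity
\begin{equation}\label{eq:size}
[A]_U=\sum_{\cI}\|\one_UA_{\al\be}\|_{X^{p_{\al\be},2}}+\sum_{1\le|\be|\le k}\|\one_US_\be\|_{X^{p_{0\be},1}} .
\end{equation}
The spaces $X^{p,q}$, defined in Section \ref{sec:spaces}, are Morrey type substitutes for $L^{p,q}$. In the model case, $[A]_U^2$ is comparable to the usual Morrey quantity $\sup_{x,r}r^{2k-n}\int_{B_r(x)\cap U}|\Om|^2$.

\begin{theorem}\label{thm:all}
Let $n\ge2k$, let $L$ have the De Giorgi property in $B_1$ with exponent $\kappa$ and constant $K$, and let $0<\ga<\kappa$. There are $p=p(n,k,\Lambda)>2$ and $\ep,C>0$, depending only on $n,k,m,\Lambda,\kappa,K,\ga$, with the following property. If $[A]_{B_1}\le\ep$, then every weak solution of \eqref{eq:sys} in a ball $B_R(x)\subset B_1$ satisfies
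\begin{equation}\label{eq:main}
R^\ga[u]_{C^{0,\ga}(B_{R/2}(x))}+R^k\Big(\fint_{B_{R/2}(x)}|\na^ku|^p\Big)^{1/p}\le C\Big(\fint_{B_R(x)}|u|^2\Big)^{1/2}.
\end{equation}
\end{theorem}

For $A=0$, estimate \eqref{eq:main} contains \eqref{eq:DG} with exponent $\ga$. Thus the hypothesis on $L$ is necessary as well as sufficient, and the supremum of the admissible H\"older exponents is the same for $L$ and for its small perturbations \eqref{eq:sys}. We assume no Morrey bound on $u$, and no De Giorgi property for the adjoint of $L$. The choice $L=(-\De)^k$ gives an $\ep$-regularity theorem for \eqref{eq:dLG} in the supercritical dimensions discussed in \cite[Section 5]{GX}; see Appendix \ref{app}.

The examples of Section \ref{sec:sharp} show that the Lorentz exponent $1$ in \eqref{eq:Lorentz} cannot be increased, nor can the exponent $2$ when $k\ge2$, and that $\ga=\kappa$ is not allowed. They also show that $L$ cannot be replaced by a strongly elliptic system, even one with constant coefficients arbitrarily close to those of $(-\De)^k$.

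Here is a geometric consequence. Let $\mathcal N\subset\R^m$ be a smooth closed submanifold, and let $Q(y)$ be the orthogonal projection onto its normal space at $y$. We write $Lu\perp T_u\mathcal N$ if $\fa(u,\phi-Q(u)\phi)=0$ for all test functions $\phi$. For symmetric $(a_{\al\be})$ this is the Euler--Lagrange equation of $\fa(u,u)$ among maps into $\mathcal N$.

\begin{corollary}\label{cor}
Let $L$ have the De Giorgi property in $B_1$. There is $\ep>0$ such that every $u\in W^{k,2}(B_1,\mathcal N)$ with $Lu\perp T_u\mathcal N$ and
\[
\sup_{x,r}\ r^{2k-n}\int_{B_r(x)\cap B_1}\sum_{j=1}^k|\na^ju|^{2k/j}\le\ep
\]
is H\"older continuous in $B_{1/4}$.
\end{corollary}

For $k=1$ the corollary applies to weakly harmonic maps from an arbitrary uniformly elliptic $L^\infty$ metric. Suppose that such a map satisfies the quasi-monotonicity inequality $r^{2-n}\int_{B_r(x)}|\na u|^2\le CR^{2-n}\int_{B_R(x)}|\na u|^2$ for $r\le R$ and $B_R(x)\subset B_1$. Then the corollary applies near every point of zero energy density, so $u$ is H\"older continuous off a relatively closed $\mathcal H^{n-2}$-null set. Ishizuka and Wang \cite{IW} proved this for $n=2$, and for $n\ge3$ under the additional assumption that the metric is in VMO. Minimizers were treated earlier by Shi \cite{Shi}.

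Let us describe the method. For small coefficients, \eqref{eq:sys} is solvable in $W^{k,p}_0$ with $p$ slightly above $2$. Regularity therefore follows from uniqueness in $W_0^{k,2}$, and uniqueness from an a priori estimate for solutions $\vp$ of the adjoint system. We obtain that estimate from the scalar equation satisfied by $|\vp|^2$, in which the antisymmetric part of $A_{0\be}$ cancels. Several ingredients have a history. Passing to a dual problem is a standard way of improving very weak solutions, see Brezis \cite{Brezis}. The matrix in the conservation law of \cite{Riviere} solves an adjoint system, and Rivi\`ere \cite{RiviereS} used an equation for a squared length, together with the maximum principle, to bound a gauge for Schr\"odinger systems. Our main step is Lemma \ref{lem:adjoint}, which needs no maximum principle and replaces the $L^\infty$ bound by a bound for $\int|\vp|^2\mu$ over all Morrey densities $\mu$.

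Section \ref{sec:prelim} collects the tools, and Section \ref{sec:warm} shows the main computation in the simplest case. The two theorems are proved in Section \ref{sec:main}. Section \ref{sec:sharp} contains the examples, and Corollary \ref{cor} is proved in the appendix.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

We write $B_r=B_r(0)$ and $v_{x,r}(y)=v(x+ry)$. The constants $C$, and those implicit in $\lesssim$, may depend on $n,k,m,\Lambda,\kappa,K$, on the exponents involved and on the parameter $\rho$ of Section \ref{sec:Bog}. They do not depend on $A$ or $\ep$.

\subsection{Morrey type function spaces}\label{sec:spaces}
All our Morrey spaces have the index $n-2k$, which we omit from the notation:
\[
\|f\|_{LM^{p,q}}=\sup_{x\in\R^n,\,r>0}r^{\frac{2k-n}{p}}\|f\|_{L^{p,q}(B_r(x))},\qquad M^p=LM^{p,p},\qquad M^p_*=LM^{p,\infty}.
\]
Here $\|f\|_{L^{p,p}}=\|f\|_{L^p}$ and $\|f\|_{L^{p,\infty}}=\sup_tt|\{|f|>t\}|^{1/p}$. The Hardy--Littlewood maximal operator satisfies
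\begin{equation}\label{eq:max}
\cM\colon M^1\to M^1_*,\qquad \cM\colon M^2\to M^2,\qquad \cM\colon M^2_*\to M^2_* .
\end{equation}
Indeed, to estimate $\cM f$ on $B_r(x)$ one applies the classical bounds to $f\one_{B_{2r}(x)}$. The remaining part of $f$ contributes at most $Cr^{-2k/p}\|f\|$ pointwise, with $p=1$ or $2$.

A \emph{weight} is a measurable function $\si\ge0$ with $\|\si\|_*:=\|\si\|_{M^{2k}_*}<\infty$. The function $\one_{B_1}$ is a weight, and $\|\max(\si_1,\si_2)\|_*\le\|\si_1\|_*+\|\si_2\|_*$. Let $I_s$ denote convolution with $|x|^{s-n}$. The Fefferman--Phong inequality (\cite{Fefferman}, \cite[Theorem 1]{SW}) states that $\|VI_sf\|_{L^q}\lesssim\|f\|_{L^q}$ if $0<s<n$, $1<q<t\le n/s$, and $(\fint_{B_r(x)}|V|^t)^{1/t}\le r^{-s}$ for all balls. We use it in the following form.

\begin{proposition}\label{prop:FP}
Let $s\in\{0,\dots,k\}$, $1<q<\infty$ and $sq<2k$. For every weight $\si$,
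\[
\|\si^sv\|_{L^q(B_1)}\lesssim\|\si\|_*^s\,\|v\|_{W^{s,q}(B_1)} .
\]
\end{proposition}

\begin{proof}
Let $s\ge1$ and $q<t<2k/s$. Then $(\fint_{B_r(x)}\si^{st})^{1/t}\lesssim\|\si\|_*^sr^{-s}$. Extend $v$ to a compactly supported function and use $|v|\lesssim I_s|\na^sv|$.
\end{proof}

The case $s=k$, $q=2$ is excluded, and this is the source of all difficulties. To handle it we introduce, for $\phi$ vanishing outside $B_1$, the norm
\[
N(\phi)=\sup\Big\{\Big(\int|\phi|^2\mu\,dx\Big)^{1/2}:\ \mu\ge0,\ \|\mu\|_{M^1}\le1\Big\}.
\]
By monotone convergence it suffices to take bounded $\mu$. We have
\begin{equation}\label{eq:N}
\|G\phi\|_{L^2}\le\|G\|_{M^2}N(\phi),\qquad N(\phi)\lesssim\|\na^k\phi\|_{L^p}\quad\text{for }\phi\in W^{k,p}_0(B_1),\ p>2 .
\end{equation}
The first inequality is clear. For the second, fix $2k<s<kp$. From $|\phi|\lesssim I_k|\na^k\phi|$ and H\"older's inequality we get $|\phi(x)|^p\lesssim\int_{B_1}|x-y|^{s-n}|\na^k\phi(y)|^pdy$. Summing over dyadic annuli gives $\int_{B_1}|x-y|^{s-n}\mu(x)dx\lesssim1$ for $y\in B_1$. Hence $\int|\phi|^p\mu\lesssim\|\na^k\phi\|_{L^p}^p$, which is enough because $\int_{B_1}\mu\le1$.

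For $1<p<\infty$ and $q\in\{1,2\}$ we define, with the convention $0\cdot\infty=0$,
\[
\|f\|_{X^{p,q}}=
\begin{cases}
\displaystyle\sup_{\|\si\|_*\le1}\big\|f\si^{\frac{2k}q-\frac{2k}p}\big\|_{M^q}&\text{if }q\le p,\\[3mm]
\displaystyle\inf_{\|\si\|_*\le1}\big\|f\si^{\frac{2k}q-\frac{2k}p}\big\|_{M^q}&\text{if }q>p .
\end{cases}
\]
In particular $X^{2,2}=M^2$. These quasinorms are monotone in $|f|$ and invariant under $f\mapsto r^{2k/p}f_{x,r}$. If $u$ solves \eqref{eq:sys}, then $u_{x,r}$ solves the system with coefficients $(a_{\al\be})_{x,r}$ and $r^{2k/p_{\al\be}}(A_{\al\be})_{x,r}$. So \eqref{eq:ell}, \eqref{eq:DG} and \eqref{eq:size} are all preserved by rescaling.

\begin{lemma}\label{lem:X}
\begin{itemize}
\item[(i)] If $q\le p$, then $\|f\|_{M^p}\le\|f\|_{X^{p,q}}$. If $q>p$, then $\|f\|_{M^p_*}\lesssim\|f\|_{X^{p,q}}\le\|f\|_{M^p}$.
\item[(ii)] If $q\le p$ or $n=2k$, then $\|f\|_{X^{p,q}}\lesssim\|f\|_{LM^{p,q}}$.
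\item[(iii)] If $p_1,p_2\ge2$ and $\frac1p=\frac1{p_1}+\frac1{p_2}<1$, then $\|f_1f_2\|_{X^{p,1}}\le\|f_1\|_{X^{p_1,2}}\|f_2\|_{X^{p_2,2}}$.
\item[(iv)] If $d\in\{1,\dots,k\}$, then $\|\one_{B_{1/2}}f\|_{X^{2k/d,2}}\lesssim\sum_{l=0}^{k-d}\|\one_{B_1}\na^lf\|_{M^{2k/(d+l)}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $0<\|f\|_{M^p}<\infty$, the weight $\si=(|f|/\|f\|_{M^p})^{p/2k}$ is admissible and gives the value $\|f\|_{M^p}$. For $q\le p$, apply this to bounded, compactly supported truncations of $f$. The bound in $M^p_*$ is H\"older's inequality in weak Lebesgue spaces.

(ii) For $q\le p$ this is H\"older's inequality in Lorentz spaces \cite{ONeil}. Let $n=2k$ and $p<q=2$. Put $m_j=|\{|f|>2^j\}|$, let $\si=m_j^{-1/2k}$ on $\{2^j<|f|\le2^{j+1}\}$, and let $\si=0$ where $f=0$. The set $\{\si>t\}$ lies in the union of the nested sets $\{|f|>2^j\}$ with $m_j<t^{-2k}$. So $\|\si\|_*\le1$, and
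\[
\int|f|^2\si^{2k-4k/p}\le\sum_j4^{j+1}m_j^{2/p}\lesssim\|f\|_{L^{p,2}}^2 .
\]

(iii) This is the Cauchy--Schwarz inequality.

(iv) Let $H$ be the right hand side and $\|\si\|_*\le1$. For $B_r(x)\subset B_1$, the rescaled Proposition \ref{prop:FP} and H\"older's inequality give
\[
\|\si^{k-d}f\|_{L^2(B_r(x))}\lesssim\sum_{l=0}^{k-d}r^{l+d-k}\|\na^lf\|_{L^2(B_r(x))}\lesssim r^{\frac n2-k}H .
\]
This covers all balls of radius at most $1/4$ that meet $B_{1/2}$. For larger balls use the estimate on $B_1$ and $n\ge2k$.
\end{proof}

The smallness of $[A]$ will be used only through the next lemma.

\begin{lemma}\label{lem:tau}
Let $A$ vanish outside $B_1$, let $[A]_{B_1}\le\ep$ and let $\|\si\|_*\lesssim1$. There are a weight $\tau\ge\max(\si,\one_{B_1})$ with $\|\tau\|_*\lesssim1$ and a function $G$ with $\|G\|_{M^2}\lesssim\ep$ such that, in $B_1$,
\begin{equation}\label{eq:tau}
|A_{\al\be}|\le\ep\,\tau^{2k-|\al|-|\be|},\qquad|A_{\al\be}|\le G\,\tau^{k-|\al|-|\be|},\qquad\|\tau^{|\be|}S_\be\|_{M^1}\lesssim\ep .
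\end{equation}
\end{lemma}

\begin{proof}
For each pair with $p_{\al\be}<2$ choose $\si_{\al\be}$ with $\|\si_{\al\be}\|_*\le1$ and $\|A_{\al\be}\si_{\al\be}^{|\al|+|\be|-k}\|_{M^2}\le2\ep$. Let $\tau$ be the maximum of these weights, of $\si$, of $\one_{B_1}$ and of all the functions $(|A_{\al\be}|/\ep)^{p_{\al\be}/2k}$. Then $\|\tau\|_*\lesssim1$ by Lemma \ref{lem:X}(i). Put $G=\sum_\cI|A_{\al\be}|\tau^{|\al|+|\be|-k}$. The bounds for $G$ and $S_\be$ follow from the definition of $X^{p,q}$.
\end{proof}

In particular $|A_{\al\be}\pa^\be u|\le G\tau^{k-|\be|}|\pa^\be u|$ is integrable for $u\in W^{k,2}(B_1)$, by Proposition \ref{prop:FP}, so the weak formulation makes sense. If $p>2$ and $(k-1)p<2k$, then $kp'<2k$, and the same proposition gives
\begin{equation}\label{eq:bp}
|\fb(v,\phi)|\lesssim\ep\sum_{j=1}^k\sum_{i=0}^k\|\tau^{k-j}\na^jv\|_{L^p}\|\tau^{k-i}\na^i\phi\|_{L^{p'}}\lesssim\ep\|\na v\|_{W^{k-1,p}}\|\phi\|_{W^{k,p'}},
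\end{equation}
with all norms taken on $B_1$.

\subsection{Bogovski\u{\i} operators}\label{sec:Bog}
For $0<\rho\le1/4$ let $\cD_\rho$ be the class of open sets $D$ with $B_\rho\subset D\subset B_{1/2}$ that are star-shaped with respect to every point of $B_\rho$. Let $W^{s,q}_{\overline D}$ consist of the elements of $W^{s,q}(\R^n)$ supported in $\overline D$. For integers $s\ge0$ this is $W_0^{s,q}(D)$, since $D$ is Lipschitz.

\begin{proposition}[{\cite[Section 3]{CM}}]\label{prop:Bog}
There is a linear operator $T$, depending only on $n$ and $\rho$ and lowering the degree of differential forms by one, which maps $W^{s,q}_{\overline D}$ boundedly into $W^{s+1,q}_{\overline D}$ for all $D\in\cD_\rho$, $s\in\mathbb Z$ and $1<q<\infty$. For functions $v$ and $1$-forms $\omega$ in these spaces,
\[
Tdv=v,\qquad \omega=dT\omega+Td\omega .
\]
\end{proposition}

The norms of $T$ are bounded by those for $D=B_{1/2}$, and so are uniform in $D\in\cD_\rho$.

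\subsection{Estimates for the principal part}
By the higher order Caccioppoli and Meyers inequalities \cite[Sections 3 and 4]{Barton}, there is $p_1=p_1(n,k,\Lambda)>2$ such that
\begin{equation}\label{eq:Barton}
\|h\|_{W^{k,p_1}(B_{1/2})}\lesssim\|h\|_{L^2(B_1)}\qquad\text{if }h\in W^{k,2}(B_1)\text{ and }Lh=0 .
\end{equation}
For $n=2k$, the Sobolev embedding turns this into the De Giorgi property, with $\kappa$ and $K$ depending only on $k$ and $\Lambda$. We also need a global estimate that is uniform in $D$. Its proof is a variant of Meyers' argument \cite{Meyers}.

\begin{lemma}\label{lem:iso}
There is $p_0=p_0(n,k,\Lambda,\rho)\in(2,p_1]$, with $\frac12-\frac1{p_0}<\frac1n$, such that for $D\in\cD_\rho$ and $p_0'\le q\le p_0$ both $L$ and its formal adjoint are isomorphisms from $W_0^{k,q}(D)$ onto $(W_0^{k,q'}(D))^*$. The norms of the inverses are bounded in terms of $n,k,\Lambda,\rho$.
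\end{lemma}

\begin{proof}
Given $f=(f_\al)_{|\al|=k}$, define $f_\nu=T(\sum_lf_{\nu+e_l}dx_l)$ successively for $|\nu|=k-1,\dots,0$, and put $Pf=f_0$. Then $P\colon L^q(D)\to W_0^{k,q}(D)$ is bounded for $1<q<\infty$, and $P\na^kv=v$ on $W_0^{k,q}(D)$. So $\Pi=\na^kP$ is a projection. Write $(af)_\al=\sum_\be a_{\al\be}f_\be$ and
\[
\mathcal A=\Pi^*a\Pi+(I-\Pi)^*(I-\Pi).
\]
This operator is bounded on each $L^q(D)$, and $\langle\mathcal Af,f\rangle\ge\|f\|_{L^2}^2/(2\Lambda)$ by \eqref{eq:ell}. Hence $I-t\mathcal A$ is a strict contraction on $L^2$ for a small $t>0$. By the Riesz--Thorin theorem it is a strict contraction on $L^q$ for $q$ near $2$, and then $\mathcal A$ is invertible on $L^q$.

Every functional on $W_0^{k,q'}(D)$ has the form $\phi\mapsto\int f\cdot\na^k\phi$, with $f\in L^q$ of comparable norm. Put $h=\mathcal A^{-1}\Pi^*f$. Pairing $\mathcal Ah=\Pi^*f$ with $\na^k\phi$ gives $\fa(Ph,\phi)=\int f\cdot\na^k\phi$. If $v\in W_0^{k,q}(D)$ and $Lv=0$, then $\mathcal A\na^kv=0$, so $v=0$. The adjoint of $L$ also satisfies \eqref{eq:ell}.
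\end{proof}

From now on $2<p\le p_0$. Thus $(k-1)p<2k$, and on $B_1$ we have $W^{1,2}\subset L^p$ and $W^{1,p'}\subset L^2$. For $Y\in\{L^{2,\infty},L^2,L^p\}$ put
\[
\Phi_Y(v;x,r)=\sum_{j=1}^k\|\na^j(v_{x,r})\|_{Y(B_1)} .
\]
The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:SP}
\mathcal O(v;x,r):=\inf_c\|v_{x,r}-c\|_{L^2(B_1)}\lesssim\Phi_Y(v;x,r).
\end{equation}
Lemma \ref{lem:iso} applies to balls by scaling. Together with real interpolation, it shows that the solution $z\in W_0^{k,2}(B_1)$ of $\fa(z,\phi)=\int f\cdot\na^k\phi$, with $f\in L^2\cap Y$, satisfies
\begin{equation}\label{eq:Y}
\|z\|_{L^2(B_1)}+\Phi_Y(z;0,1)\lesssim\|f\|_{Y(B_1)} .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $L$ have the De Giorgi property in $B_1$ and let $B_r(x)\subset B_1$. Suppose that $v\in W^{k,2}(B_r(x))$ and $f\in L^2\cap Y$ satisfy $\fa(v,\phi)=\int f\cdot\na^k\phi$ for all $\phi\in C_c^\infty(B_r(x))$. Then, for $0<\theta\le1/4$ and with $C$ independent of $\theta$,
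\[
\Phi_Y(v;x,\theta r)\le C\theta^\kappa\,\mathcal O(v;x,r)+C_\theta\, r^k\|f_{x,r}\|_{Y(B_1)} .
\]
\end{lemma}

\begin{proof}
We may assume that $B_r(x)=B_1$ and that $v$ has mean zero. Take $z$ as in \eqref{eq:Y} and put $h=v-z$, so that $Lh=0$. Applying \eqref{eq:Barton} to $h-h(0)$ on $B_{2\theta}$, and then \eqref{eq:DG}, we find
\[
\Phi_Y(h;0,\theta)\lesssim\sup_{B_{2\theta}}|h-h(0)|\lesssim\theta^\kappa\big(\|v\|_{L^2(B_1)}+\|z\|_{L^2(B_1)}\big).
\]
Since $\Phi_Y(z;0,\theta)\le C_\theta\Phi_Y(z;0,1)$, the claim follows from \eqref{eq:Y}.
\end{proof}

\section{Warm up: the second order system in the plane}\label{sec:warm}

This section only illustrates the main estimate and is not used later. Let $n=2$, and let $\Om$ be smooth and antisymmetric with $\|\Om\|_{L^2(B_1)}\le\ep$. Let $\vp$ be a smooth solution of the problem adjoint to \eqref{eq:Riviere},
\[
-\operatorname{div}Z=g\ \text{ in }B_1,\qquad Z_l=\pa_l\vp-\Om_l^T\vp,\qquad \vp=0\ \text{ on }\pa B_1 .
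\]
Testing with $\vp$ gives $\|\na\vp\|_{L^2}+\|Z\|_{L^2}\lesssim\ep\|\vp\|_{L^\infty}+\|g\|_{L^\infty}$. By antisymmetry $\vp\cdot Z_l=\frac12\pa_l|\vp|^2$, so that
\[
\tfrac12\De|\vp|^2=Z\cdot\na\vp-g\cdot\vp .
\]
The field $Z$ is the sum of a divergence free field and a field bounded by $C\|g\|_{L^\infty}$. Wente's inequality \cite{Wente} therefore yields
\[
\|\vp\|_{L^\infty}^2\lesssim(\|Z\|_{L^2}+\|g\|_{L^\infty})\|\na\vp\|_{L^2}\lesssim\ep^2\|\vp\|_{L^\infty}^2+\|g\|_{L^\infty}^2 .
\]
For small $\ep$ we obtain $\|\vp\|_{L^\infty}+\|\na\vp\|_{L^2}\lesssim\|g\|_{L^\infty}$. These are the norms required of a test function for \eqref{eq:Riviere} when $u\in W^{1,2}$. In general $N(\vp)$ will take the place of $\|\vp\|_{L^\infty}$; the two coincide when $n=2k$.

\section{Higher order systems with measurable coefficients}\label{sec:main}

Both theorems rest on the following gain of integrability.

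\begin{lemma}\label{lem:key}
Let $L$ have the De Giorgi property in $B_1$, let $0<\rho\le1/4$ and $2<p\le p_0$. There is $\ep_0=\ep_0(n,k,m,\Lambda,\kappa,K,\rho,p)>0$ with the following property. Let $D\in\cD_\rho$ and $[A]_D\le\ep_0$, and let $u\in W^{k,2}(B_1,\R^m)$ be a weak solution of \eqref{eq:sys} in $D$. If $\zeta\in C_c^\infty(B_1)$ and $u_0\in W^{k,p}(B_1,\R^m)$ satisfy $\zeta(u-u_0)|_D\in W_0^{k,2}(D)$, then $\zeta u\in W^{k,p}(D)$.
\end{lemma}

We first deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Since $n=2k$, all rescalings of $L$ have the De Giorgi property with the same constants. By Lemma \ref{lem:X}(ii) and the absolute continuity of the norms in \eqref{eq:Lorentz}, $[A]_{U\cap B_r(x)}\to0$ as $r\to0$. For (i), rescale a small ball in $U$ to $B_1$ and apply Lemma \ref{lem:key} with $D=B_{1/2}$, $\rho=1/4$, $p=p_0$, $u_0=0$ and $\zeta\in C_c^\infty(D)$. Then use the embedding $W^{k,p}\subset C^{0,\ga}$ with $\ga=k-2k/p$.

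For (ii), extend $u_0$ to an element of $W^{k,q}(\R^n)$ and set $u=u_0$ outside $U$. Each $x\in\pa U$ has arbitrarily small cylindrical neighbourhoods $V$ such that $U\cap V$ is star-shaped with respect to a ball of radius comparable to $\operatorname{diam}V$. After a translation and a dilation, $V\subset B_{1/2}$ and $D=U\cap V\in\cD_\rho$, where $\rho$ depends only on $U$. Take $p=\min(p_0,q)$ and choose $V$ so small that $[A]_D\le\ep_0$. Lemma \ref{lem:key}, with $\zeta\in C_c^\infty(V)$ equal to $1$ near $x$, shows that $u$ is of class $W^{k,p}$ near $x$. We conclude by compactness of $\overline U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By scaling, let $B_R(x)=B_1$. Take $\rho=1/4$ and $p=p_0$. As above, Lemma \ref{lem:key} gives $u\in W^{k,p}_{\rm loc}(B_1)$. Replacing $u$ by $u(t\,\cdot)$ and letting $t\uparrow1$ at the end, we may assume that $u\in W^{k,p}(B_1)$. Write $\Phi(x,r)=\Phi_{L^p}(u;x,r)$. By \eqref{eq:bp} and the Hahn--Banach theorem, on each $B_r(x)\subset B_1$ we have $\fb(u,\phi)=\int f\cdot\na^k\phi$ for some $f$ with $r^k\|f_{x,r}\|_{L^p(B_1)}\lesssim\ep\Phi(x,r)$. Lemma \ref{lem:comp} yields
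\begin{equation}\label{eq:decay}
\Phi(x,\theta r)\le C\theta^\kappa\,\mathcal O(u;x,r)+C_\theta\,\ep\,\Phi(x,r).
\end{equation}

We first use Simon's absorption argument \cite{Simon}. The number
\[
H=\sup\{r^{n/2}\Phi(x,r):B_{2r}(x)\subset B_1\}
\]
is finite. If $B_{2r}(x)\subset B_1$, cover $B_r(x)$ by $C(n)$ balls $B_{r/8}(y)$ with $y\in B_r(x)$, and apply \eqref{eq:decay} with $\theta=1/4$ on each $B_{r/2}(y)$. This gives $H\lesssim\|u\|_{L^2(B_1)}+\ep H$. So $H\lesssim\|u\|_{L^2(B_1)}$ for small $\ep$.

Next, by \eqref{eq:SP} we can choose first $\theta$ and then $\ep$ so that \eqref{eq:decay} gives $\Phi(x,\theta r)\le\theta^\ga\Phi(x,r)$. Iterating,
\[
\Phi(x,r)\lesssim r^\ga\|u\|_{L^2(B_1)}\qquad\text{for }x\in B_{3/4},\ r\le1/8 .
\]
This bounds $\|\na^ku\|_{L^p(B_{1/2})}$, and Morrey's Dirichlet growth theorem bounds $[u]_{C^{0,\ga}(B_{1/2})}$.
\end{proof}

The rest of the section proves Lemma \ref{lem:key}. We fix $L$, $p$ and $D$ as in its statement, set $A=0$ outside $D$, and assume $[A]_D\le\ep\le1$.

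\subsection{An auxiliary scalar equation}
The De Giorgi property enters the proof of Lemma \ref{lem:key} only here.

\begin{lemma}\label{lem:psi}
Let $\mu\ge0$ be bounded, vanish outside $B_{1/2}$ and satisfy $\|\mu\|_{M^1}\le1$. Let $\psi\in W_0^{k,2}(B_1)$ solve $L\psi=\mu$. There is a weight $\si$ with $\si^k\in M^2$ such that
\[
\|\si\|_*\lesssim1,\qquad|\na^j\psi|\lesssim\si^j\quad\text{a.e. in }B_{1/2}\quad(1\le j\le k).
\]
The implicit constants are independent of $\mu$, while $\|\si^k\|_{M^2}$ may depend on $\|\mu\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $(-\De)^k$ and $f_\al=\frac{k!}{\al!}\pa^\al\Gamma*\mu$ for $|\al|=k$. Then $\int\mu\phi=\int f\cdot\na^k\phi$ and $|f|\lesssim I_k\mu$, so $f$ is bounded. Splitting the potential at distance $r$, as in \cite{Adams}, gives $I_k\mu\lesssim r^k\cM\mu+r^{-k}$ for all $r>0$. Hence $|f|\lesssim(\cM\mu)^{1/2}$, and $\|f\|_{M^2_*}\lesssim1$ by \eqref{eq:max}. Therefore
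\[
F_Y=\sup_{x,\ r\le1}r^k\|f_{x,r}\|_{Y(B_1)}
\]
is at most $C$ for $Y=L^{2,\infty}$, and is finite for $Y=L^2$.

For both choices of $Y$, Lemma \ref{lem:comp} and \eqref{eq:SP} give $\Phi_Y(\psi;x,\theta r)\le\frac12\Phi_Y(\psi;x,r)+CF_Y$ with a fixed small $\theta$. Starting from \eqref{eq:Y} and iterating, we get
\begin{equation}\label{eq:psi}
\Phi_Y(\psi;x,r)\lesssim F_Y\qquad\text{for }x\in B_{3/4},\ r\le1/4 .
\end{equation}
So $h=\one_{B_{3/4}}|\na^k\psi|$ satisfies $\|h\|_{M^2_*}\lesssim1$ and $h\in M^2$. Put $\si=\one_{B_{1/2}}(1+\cM h)^{1/k}$. By \eqref{eq:max}, $\|\si\|_*\lesssim1$ and $\si^k\in M^2$. Clearly $|\na^k\psi|\le\si^k$ in $B_{1/2}$. For $1\le j<k$, a.e. $x\in B_{1/2}$ and $r\le1/4$, Sobolev's integral representation and \eqref{eq:psi} give
\[
|\na^j\psi(x)|\lesssim\int_{B_r(x)}\frac{h(y)\,dy}{|x-y|^{n-k+j}}+\fint_{B_r(x)}|\na^j\psi|\lesssim r^{k-j}\cM h(x)+r^{-j}.
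\]
Choose $r=1/(4\si(x))$.
\end{proof}

\subsection{The adjoint system}
Let $\tau$ and $G$ be as in Lemma \ref{lem:tau}. For $\phi\in W_0^{k,2}(D)$, Proposition \ref{prop:FP} gives
\begin{equation}\label{eq:L2}
\|\tau^{k-i}\na^i\phi\|_{L^2}\lesssim\|\na^k\phi\|_{L^2}\qquad(1\le i\le k).
\end{equation}
For $\phi\in W_0^{k,p}(D)$ we also have
\begin{equation}\label{eq:Aphi}
\big\|\tau^{|\be|-k}|A_{\al\be}|\,|\pa^\al\phi|\big\|_{L^2(D)}\lesssim\ep\big(\|\na^k\phi\|_{L^2}+N(\phi)\big)\qquad\text{for }(\al,\be)\in\cI .
\end{equation}
Indeed, by \eqref{eq:tau} the function on the left is at most $\ep\tau^{k-|\al|}|\pa^\al\phi|$, and for $\al=0$ it is also at most $G|\phi|$. So \eqref{eq:Aphi} follows from \eqref{eq:L2} if $\al\ne0$, and from \eqref{eq:N} if $\al=0$.

\begin{lemma}\label{lem:adjoint}
Assume in addition that the $A_{\al\be}$ are bounded. If $\ep$ is small, then for each $g\in L^\infty(D,\R^m)$ there is $\vp\in W_0^{k,p}(D,\R^m)$ with
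\begin{equation}\label{eq:adj}
\fa(v,\vp)-\fb(v,\vp)=\int g\cdot v\qquad\text{for all }v\in W_0^{k,2}(D,\R^m),
\end{equation}
and
\begin{equation}\label{eq:adjest}
\|\na^k\vp\|_{L^2}+N(\vp)\lesssim\|g\|_{L^\infty}.
\end{equation}
Neither the threshold for $\ep$ nor the constant in \eqref{eq:adjest} depends on $\|A\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Each term of $\fb$ has $|\al|<k$ or $|\be|<k$. By Rellich's theorem, $\vp\mapsto\fb(\cdot,\vp)$ is therefore compact from $W_0^{k,p}(D)$ to $(W_0^{k,p'}(D))^*$. By Lemma \ref{lem:iso} and the Fredholm alternative, it suffices to prove \eqref{eq:adjest} for every solution $\vp\in W_0^{k,p}(D)$ of \eqref{eq:adj}. Put $E=\|\na^k\vp\|_{L^2}$ and $N=N(\vp)$. Note that $N<\infty$ by \eqref{eq:N}.

\medskip
\textbf{Step 1.} The energy estimate.

Take $v=\vp$ in \eqref{eq:adj}. By \eqref{eq:ell}, \eqref{eq:L2} and \eqref{eq:Aphi}, $E^2\lesssim\ep(E+N)E+\|g\|_{L^\infty}E$. For small $\ep$ this gives
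\begin{equation}\label{eq:E}
E\lesssim\ep N+\|g\|_{L^\infty}.
\end{equation}

To estimate $N$, fix $\mu$, $\psi$ and $\si$ as in Lemma \ref{lem:psi}, and let $\tau$ and $G$ be given by Lemma \ref{lem:tau} for this $\si$. Thus $|\na^j\psi|\lesssim\tau^j$ in $D$ for $1\le j\le k$. Setting all coefficients that have not been defined equal to zero, we write \eqref{eq:adj} as
\begin{equation}\label{eq:Z}
\sum_{1\le|\be|\le k}\int Z_\be\cdot\pa^\be v=\int g\cdot v,\qquad Z_\be=\sum_\al(a_{\al\be}I-A_{\al\be}^T)\pa^\al\vp .
\end{equation}
By \eqref{eq:Aphi},
\begin{equation}\label{eq:Zest}
\|\tau^{|\be|-k}Z_\be\|_{L^2(D)}\lesssim E+\ep N .
\end{equation}

\medskip
\textbf{Step 2.} A test function whose differential is close to $\vp\,d\psi$.

We claim that $\omega=\vp\,d\psi$ belongs to $W^{k-1,2}_{\overline D}$ and that
\begin{equation}\label{eq:domega}
\|d\omega\|_{W^{k-2,2}(\R^n)}\lesssim E .
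\end{equation}
By \eqref{eq:N} we have the qualitative bound
\begin{equation}\label{eq:qual}
\|\si^k\phi\|_{L^2}\lesssim\|\si^k\|_{M^2}\|\na^k\phi\|_{L^p}\qquad\text{for }\phi\in W_0^{k,p}(D).
\end{equation}
Together with the Leibniz rule and Proposition \ref{prop:FP}, it shows that $\phi\mapsto\phi\,d\psi$ is continuous from $W_0^{k,p}(D)$ to $W^{k-1,2}_{\overline D}$. It is thus enough to prove \eqref{eq:domega} for arbitrary $\vp\in C_c^\infty(D)$. In that case $d\omega=d\vp\wedge d\psi$. If $k\ge2$, then \eqref{eq:L2} and $\tau\ge1$ give
\[
\|d\vp\wedge d\psi\|_{W^{k-2,2}}\lesssim\sum_{i,j\ge1,\ i+j\le k}\|\tau^j\na^i\vp\|_{L^2}\lesssim E .
\]
If $k=1$, the bound $|\na\psi|\lesssim\si$ and Poincar\'e's inequality give $[\psi]_{BMO(B_{1/2})}\lesssim1$. So $\psi|_{B_{1/2}}$ has an extension $\tilde\psi$ with $[\tilde\psi]_{BMO(\R^n)}\lesssim1$ \cite{Jones}. For $\xi\in C_c^\infty(\R^n)$, the Hardy space estimate for Jacobians \cite{CLMS} and the $\mathcal H^1$--$BMO$ duality give
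\[
\Big|\int\xi(\pa_i\vp\,\pa_j\psi-\pa_j\vp\,\pa_i\psi)\Big|=\Big|\int\tilde\psi(\pa_i\xi\,\pa_j\vp-\pa_j\xi\,\pa_i\vp)\Big|\lesssim\|\na\xi\|_{L^2}E .
\]
This proves \eqref{eq:domega} in all cases.

Now put $v=T\omega\in W_0^{k,2}(D,\R^m)$ and $R=Td\omega$. By Proposition \ref{prop:Bog}, \eqref{eq:domega} and Proposition \ref{prop:FP},
\begin{equation}\label{eq:v}
dv=\vp\,d\psi-R,\qquad\|R\|_{W^{k-1,2}}\lesssim E,\qquad\|v\|_{L^1}\lesssim\|\tau\vp\|_{L^{3/2}}\lesssim E .
\end{equation}
Let $|\be|=j\in\{1,\dots,k\}$. Differentiating the first identity $j-1$ times, we obtain
\[
\pa^\be v=\vp\,\pa^\be\psi+W_\be,\qquad|W_\be|\lesssim\sum_{i=1}^{j-1}\tau^{j-i}|\na^i\vp|+|\na^{j-1}R| .
\]
By \eqref{eq:L2}, and by Proposition \ref{prop:FP} applied to $\na^{j-1}R$ with $s=k-j$,
\begin{equation}\label{eq:W}
\|\tau^{k-|\be|}W_\be\|_{L^2(D)}\lesssim E .
\end{equation}
Insert $v$ in \eqref{eq:Z}. Then \eqref{eq:Zest}, \eqref{eq:v} and \eqref{eq:W} show that
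\begin{equation}\label{eq:J}
J:=\sum_{1\le|\be|\le k}\int\pa^\be\psi\ Z_\be\cdot\vp\qquad\text{satisfies}\qquad|J|\lesssim(E+\ep N+\|g\|_{L^\infty})E .
\end{equation}

\medskip
\textbf{Step 3.} The main term of $J$.

Since $A_{0\be}^T\vp\cdot\vp=\frac12S_\be\vp\cdot\vp$, we have $J=J_1-J_2-J_3$, where
\begin{gather*}
J_1=\sum_{|\al|=|\be|=k}\int a_{\al\be}\,\pa^\be\psi\ \vp\cdot\pa^\al\vp,\\
J_2=\sum_{\cI,\ \al\ne0}\int\pa^\be\psi\ A_{\al\be}\vp\cdot\pa^\al\vp,\qquad
J_3=\frac12\sum_\be\int\pa^\be\psi\ S_\be\vp\cdot\vp .
\end{gather*}
By \eqref{eq:tau}, \eqref{eq:N}, \eqref{eq:L2} and the definition of $N$,
\begin{equation}\label{eq:J23}
|J_2|\lesssim\sum_{i=1}^k\int G|\vp|\,\tau^{k-i}|\na^i\vp|\lesssim\ep NE,\qquad
|J_3|\lesssim\sum_\be\int\tau^{|\be|}|S_\be||\vp|^2\lesssim\ep N^2 .
\end{equation}
For $J_1$ we use that the $a_{\al\be}$ are scalar. For $\phi\in C_c^\infty(D,\R^m)$ we have $\int\mu|\phi|^2=\fa(\psi,|\phi|^2)$. Expanding $\pa^\al|\phi|^2$ and using \eqref{eq:L2}, we find
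\[
\Big|\int\mu|\phi|^2-2\sum_{\al,\be}\int a_{\al\be}\,\pa^\be\psi\ \phi\cdot\pa^\al\phi\Big|
\lesssim\sum_{i=1}^{k-1}\int\tau^{k-i}|\na^i\phi|\ \tau^i|\na^{k-i}\phi|\lesssim\|\na^k\phi\|_{L^2}^2 .
\]
By \eqref{eq:qual} this inequality extends to $\phi\in W_0^{k,p}(D)$. Hence
\begin{equation}\label{eq:J1}
\Big|\int\mu|\vp|^2-2J_1\Big|\lesssim E^2 .
\end{equation}

\medskip
\textbf{Step 4.} Absorption.

The constants in \eqref{eq:J}, \eqref{eq:J23} and \eqref{eq:J1} do not depend on $\mu$. Combining these estimates and taking the supremum over $\mu$ gives
\[
N^2\lesssim E^2+\ep NE+\ep N^2+\|g\|_{L^\infty}E .
\]
By \eqref{eq:E}, $N^2\lesssim\ep N^2+\|g\|_{L^\infty}^2$. Since $N$ is finite, $N\lesssim\|g\|_{L^\infty}$ for small $\ep$, and \eqref{eq:E} then gives \eqref{eq:adjest}.
\end{proof}

We now drop the assumption that $A$ is bounded.

\begin{lemma}\label{lem:unique}
If $\ep$ is small, the only weak solution $w\in W_0^{k,2}(D,\R^m)$ of \eqref{eq:sys} in $D$ is $w=0$.
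\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:tau} with $\si=0$. By \eqref{eq:L2}, \eqref{eq:Aphi} and \eqref{eq:N}, the identity $\fa(w,\phi)=\fb(w,\phi)$ extends to all $\phi\in W_0^{k,p}(D)$. Let $D_l=\{x\in D:\sum_\cI|A_{\al\be}(x)|>l\}$, and let $\fb_l$ be the form with the bounded coefficients $\one_{D\setminus D_l}A_{\al\be}$. This truncation does not increase $[A]_D$. Given $g\in L^\infty(D,\R^m)$, let $\vp_l$ be the solution provided by Lemma \ref{lem:adjoint} for $\fb_l$. Then
\[
\int g\cdot w=\fa(w,\vp_l)-\fb_l(w,\vp_l)=(\fb-\fb_l)(w,\vp_l).
\]
By \eqref{eq:Aphi} and \eqref{eq:adjest}, the last expression is bounded in absolute value by
\[
C\|g\|_{L^\infty}\sum_{j=1}^k\|\tau^{k-j}\na^jw\|_{L^2(D_l)} .
\]
This tends to zero as $l\to\infty$, by \eqref{eq:L2} and because $|D_l|\to0$. So $\int g\cdot w=0$ for every $g$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
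Let $w=\zeta(u-u_0)\in W_0^{k,2}(D)$ and $\mathfrak c=\fa-\fb$. We claim that the functional $\mathfrak c(w,\cdot)$ on $C_c^\infty(D,\R^m)$ is bounded in the norm of $W^{k,p'}$. For $\mathfrak c(\zeta u_0,\cdot)$ this follows from \eqref{eq:bp}. For the other part, the equation gives
\[
\mathfrak c(\zeta u,\phi)=\mathfrak c(\zeta u,\phi)-\mathfrak c(u,\zeta\phi).
\]
When the right hand side is expanded, only terms with a derivative on $\zeta$ remain. All coefficients of $\mathfrak c$ are bounded by $C\tau^{2k-|\al|-|\be|}$, and $\tau\ge1$ in $D$. With constants depending on $\zeta$, Proposition \ref{prop:FP} and the Sobolev embedding therefore give
\begin{align*}
|\mathfrak c(\zeta u,\phi)|
&\lesssim\sum_{j=0}^{k-1}\sum_{i=0}^{k}\int_D\tau^{k-1-j}|\na^ju|\ \tau^{k-i}|\na^i\phi|
+\sum_{j=1}^{k}\sum_{i=0}^{k-1}\int_D\tau^{k-j}|\na^ju|\ \tau^{k-1-i}|\na^i\phi|\\
&\lesssim\|u\|_{W^{k-1,p}(B_1)}\|\phi\|_{W^{k,p'}}+\|u\|_{W^{k,2}(B_1)}\|\phi\|_{W^{k-1,2}}\\
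&\lesssim\|u\|_{W^{k,2}(B_1)}\|\phi\|_{W^{k,p'}} .
\end{align*}
This proves the claim.

By Lemma \ref{lem:iso} and \eqref{eq:bp}, for small $\ep$ the map $z\mapsto\mathfrak c(z,\cdot)$ is an isomorphism from $W_0^{k,p}(D)$ onto $(W_0^{k,p'}(D))^*$. So there is $z\in W_0^{k,p}(D)$ with $\mathfrak c(z,\cdot)=\mathfrak c(w,\cdot)$. Lemma \ref{lem:unique} gives $w=z$, and hence $\zeta u=z+\zeta u_0\in W^{k,p}(D)$.\qed

\section{Sharpness and a remaining open problem}\label{sec:sharp}

The following examples are built from functions of $\log|x|$, as is customary in this subject. For second order systems, compare \cite{Bayer} on the Lorentz exponent $2$, and \cite{ST} on the failure of Lipschitz continuity; (d) is modelled on the latter.

\begin{proposition}\label{prop:sharp}
Let $n=2k$, $U=B_{1/3}$ and $L=(-\De)^k$. Each of the following changes in Theorem \ref{thm:critical}, with the other assumptions kept, allows an unbounded weak solution that is smooth away from the origin.
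\begin{itemize}
\item[(a)] One only requires $S_\be\in L^{p_{0\be},q}$ for all $q>1$.
\item[(b)] For $k\ge2$ and a given $q>2$, one only requires $A_{\al\be}\in L^{p_{\al\be},q}$ when $|\al|=|\be|=1$.
\item[(c)] For $m=2$ and a given $\delta>0$, one replaces $L$ by $\left(\begin{smallmatrix}1&-\delta\\ \delta&1\end{smallmatrix}\right)(-\De)^k$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] under the assumptions of Theorem \ref{thm:critical} a solution need not be locally Lipschitz, although $L$ has the De Giorgi property with $\kappa=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $t=\log(1/|x|)$. For $0<d<2k$, the function $|x|^{-d}t^{-\lambda}$ lies in $L^{2k/d,q}(U)$ if $\lambda q>1$. We identify $\R^2$ with $\mathbb C$, so that $so(2)=i\R$. For $u(x)=\int_1^tv$ one computes
\[
|x|^{2k}\De^ku=c_k(P(\pa_t)v)',\qquad P(\xi)=\prod_{j=1}^{k-1}\Big(1-\frac{\xi^2}{4j^2}\Big),\qquad c_k=\prod_{j=1}^{k-1}(-4j^2).
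\]
Also $x\cdot\na u=-v$, and $|x|^{2k}\operatorname{div}(|x|^{2-2k}w\na u)=(wv)'$ for any $w=w(t)$. Consequently, if $z$ is a constant and $y'=\omega v$, then away from the origin
\begin{equation}\label{eq:ex}
z\De^ku=c_k\operatorname{div}(|x|^{2-2k}w\na u)-c_k\,\omega\,|x|^{-2k}x\cdot\na u,\qquad w=\frac{zP(\pa_t)v-y}{v}.
\end{equation}
In each example below, $v$ and all its derivatives are $O(t^{-s})$ for some $s>1/2$, and $\omega v\in L^1(dt)$. So $u\in W^{k,2}\cap W^{2k-1,1}$, the last term of the equation is integrable, and the fields $\na\De^{k-1}u$ and $|x|^{2-2k}w\na u$ are $o(|x|^{1-2k})$. Hence \eqref{eq:ex} holds weakly in all of $U$.

(a) Take $m=1$, $z=1$ and $v=y=1/t$. Then $\omega=-1/t$, $w=O(t^{-2})$ and $u=\log t$. Here and in (c), $w=0$ if $k=1$.

(b) Choose $1/q<\theta<1/2$ and $1/2<s<1-\theta$. Take $z=1$ and
\[
y=t^{-s}e^{it^\theta},\qquad b=-\frac s\theta\,t^{-\theta},\qquad v=\frac y{1+ib}.
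\]
Then $\omega=i\theta t^{\theta-1}(1+b^2)$ is purely imaginary, with $2(1-\theta)>1$, and $w=O(t^{-\theta})$. For large $t_0$, the argument of $v$ varies by less than $1$ on $[t_0,t_0+t_0^{1-\theta}]$. The integral of $v$ over this interval thus has modulus at least $c\,t_0^{1-\theta-s}$, so $u$ is unbounded.

(c) Take $z=1+i\delta$, $v=t^{-\frac34(1+i/\delta)}$ and $y=zv$. Then $\omega=-\frac{3i}{4}(\delta+\delta^{-1})t^{-1}$ is purely imaginary, $w=O(t^{-2})$, and $|u|$ grows like $t^{1/4}$.

(d) Take $m=n$ and $u=x\log|x|$. Then $\De^ku=c\,x|x|^{-2k}$ for a constant $c$, and $\sum_l(x\otimes e_l-e_l\otimes x)\pa_lu=(n-1)x\log|x|$. So $\De^ku=\sum_l\Om_l\pa_lu$ with the antisymmetric matrices
\[
\Om_l=\frac{c\,(x\otimes e_l-e_l\otimes x)}{(n-1)|x|^{2k}\log|x|}\in L^{\frac{2k}{2k-1},2}(U).\qedhere
\]
\end{proof}

The De Giorgi property is necessary for the H\"older estimate in Theorem \ref{thm:all}. The higher integrability \eqref{eq:Barton} of solutions of $Lh=0$, however, holds without it. We do not know the answer to the following question.

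\begin{problem}
Let $k\ge2$ and $n>2k$, and assume only \eqref{eq:ell} and the smallness of $[A]_{B_1}$. Does every weak solution of \eqref{eq:sys} belong to $W^{k,p}_{\rm loc}$ for some $p>2$?
\end{problem}

\appendix
\section{Regularity assumptions in the polyharmonic case}\label{app}

\subsection{The system of de Longueville and Gastel}
The right hand side of \eqref{eq:dLG} is a sum of terms $\pa^\nu(H\pa_su)$ with $l=|\nu|\le2k-2$. Either $H\in W^{l+1-k,2}$, or $l=0$ and $H$ is a component of $F$. We pair each term with a test function $\phi$.

(1) Let $H\in W^{l+1-k,2}$ with $l\le k-1$. Write $H=\sum_{|\lambda|\le k-1-l}\pa^\lambda h_\lambda$ with $h_\lambda\in L^2$. The product $H\pa_su$ is defined by moving $\pa^\lambda$ onto $\pa_su$ and the test function. This produces terms $\int h_\lambda\pa^\be u\cdot\pa^\al\phi$ with $|\al|\ge l$, $|\be|\ge1$ and $|\al|+|\be|\le k$. Here $p_{\al\be}\le2$, so $h_\lambda\in L^{p_{\al\be},2}$, and even $h_\lambda\in L^{p_{\al\be},1}$ if $|\al|+|\be|<k$. Terms with $\al=0$ and $|\be|=k$ come only from $d\eta$, for which the $h_\lambda$ can be chosen antisymmetric.

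(2) In the same way, $F$ produces terms with $|\al|+|\be|\le k-1$ and coefficients in $L^{\frac{2k}{k+1},1}\subset L^{p_{\al\be},1}$.

(3) Let $l\ge k$. Move $k$ derivatives onto $\phi$ and expand the others. This produces terms with $|\al|=k$ and $1\le|\be|=j\le l-k+1\le k-1$. Their coefficients are components of $\na^{l-k+1-j}H\in W^{j,2}\subset L^{\frac{2k}{k-j},2}=L^{p_{\al\be},2}$.

Thus \eqref{eq:dLGass} implies \eqref{eq:Lorentz}. For $n>2k$, assume instead that the $h_\lambda$ are small in $M^2$, that the functions representing $F$ are small in $LM^{\frac{2k}{k+1},1}$, and that in case (3) $\na^iH$ is small in $M^{2k/(2k-1-l+i)}$ for $0\le i\le l+1-k$. The same computation then shows that $[A]_{B_{1/2}}$ is small. One uses Lemma \ref{lem:X} and the inclusion $M_*^{r}\subset LM^{s,1}$, $1<s<r$, which holds for functions supported in $B_1$.

\subsection{Proof of Corollary \ref{cor}}
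Write $Q=Q(u)$. The chain rule and Young's inequality give $|\na^lQ|\lesssim\sum_{j=1}^l|\na^ju|^{l/j}$, with a constant depending on $\mathcal N$. By Lemma \ref{lem:X}(iv),
\begin{equation}\label{eq:Q}
\one_{B_{1/2}}\na^lQ\quad\text{is small in }X^{2k/l,2}\qquad(1\le l\le k).
\end{equation}
Differentiating $Q\na u=0$ shows that, for $|\be|=k$,
\begin{equation}\label{eq:normal}
Q\pa^\be u\ \text{ is a linear combination of terms }\ \na^lQ\,\na^{k-l}u,\quad1\le l\le k-1 .
\end{equation}
The equation reads $\fa(u,\phi)=\fa(u,Q\phi)$. Its right hand side is a linear combination of the terms
\[
\int a_{\al\be}(\pa^{\al-\nu}Q)\pa^\be u\cdot\pa^\nu\phi,\qquad\nu\le\al .
\]
The bounded factors $a_{\al\be}$ change the $X^{p,q}$ quasinorms by at most a factor $\Lambda$. The terms with $0\ne\nu\ne\al$ make a small contribution to $[A]_{B_{1/2}}$ by \eqref{eq:Q}. So do those with $\nu=\al$, after inserting \eqref{eq:normal}.

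For $\nu=0$ put $R=I-2Q$, so that $R=R^T$, $R^2=I$ and
\[
(\pa^\al Q)\pa^\be u=-\tfrac12(\pa^\al R)R\,\pa^\be u+2(\pa^\al Q)\,Q\pa^\be u .
\]
The matrix $(\pa^\al R)R$ is small in $X^{2,2}$. Since $\pa^\al(R^2)=0$, its symmetric part is a linear combination of products $\na^lQ\,\na^{k-l}Q$ with $1\le l\le k-1$. These are small in $X^{2,1}$ by Lemma \ref{lem:X}(iii). By \eqref{eq:normal}, the last term consists of coefficients $\na^kQ\,\na^lQ$ acting on $\na^{k-l}u$. They are small in $X^{2k/(k+l),1}$ by Lemma \ref{lem:X}(iii), and hence in $X^{2k/(k+l),2}$ by Lemma \ref{lem:X}(i). So $u$ solves a system \eqref{eq:sys} with $[A]_{B_{1/2}}$ small, and Theorem \ref{thm:all} applies in $B_{1/2}$.\qed

\end{document}
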